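# A Universal Aronszajn Line and the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any model of GCH, a proper forcing which adds no reals produces an Aronszajn line into which every Aronszajn line embeds. The line is Moore's $\eta_C$, which is universal under PFA. No large cardinal is used. The embeddings are forced with countable approximations and promises, and a maximality argument selects the promises that may be made.

## Preface

An *Aronszajn line* is a linear order of size $\aleph_1$ which contains no copy of $\omega_1$, of its reverse, or of an uncountable set of reals. It is *universal* if every Aronszajn line embeds into it. This paper shows that a universal Aronszajn line is consistent with CH.

A *Countryman line* is an uncountable linear order whose square is a countable union of chains. Such lines exist (Shelah [1976]) and are Aronszajn (see Todorčević [1984]). Moore [2006] proved from PFA that a Countryman line $C$ and its reverse $C^*$ form a basis for the Aronszajn lines. Building on this, Moore [2009] proved from PFA that $\eta_C$ is universal. Here $\eta_C$ is the lexicographic order on the eventually zero $\omega$-sequences from $C^*+\{0\}+C$. Krueger and Moore [2025] obtained the basis theorem from BPFA, and forced it from an inaccessible cardinal.

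CH fails in all these models, and in fact $2^{\aleph_0}<2^{\aleph_1}$ excludes a two element basis. Krueger and Martinez Mendoza [2026] asked how much of the basis theory survives under CH. They found a model of CH in which any two Countryman lines have uncountable suborders that are isomorphic or anti-isomorphic. We settle the corresponding question for universality, where the whole of an arbitrary line must be embedded. To our knowledge, no model of CH with a universal Aronszajn line was known.

Call an Aronszajn line $L$ *mirrored* if for all $a<b$ in $L$ there is a strictly decreasing map from an uncountable subset of $(a,b)$ into $(a,b)$. The line $\eta_C$ is mirrored.

**Theorem A.** *Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a proper $\aleph_2$-c.c. poset of size $\aleph_2$ which adds no reals and forces that every mirrored line of the ground model which is still Aronszajn is universal. In particular, it forces that $\eta_C$ is universal for every Countryman line $C$ of the ground model.*

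So if ZFC is consistent, then so is ZFC + GCH + "there is a universal Aronszajn line". The single step of the iteration needs no hypothesis.

**Theorem B.** *If $X$ is an Aronszajn line and $L$ is mirrored, then some proper poset embeds $X$ into $L$ without adding reals.*

The method is that of Section 4 of Abraham and Shelah [1993], which goes back to Shelah [1998, Ch. V]. A generic condition is built while finitely many values on a limit level are held fixed. If these values obstruct a dense set, then the obstructing tuples form an uncountable tree. One then *promises* to pass through that tree, which gives a contradiction.

For linear orders there is a new difficulty. It may be impossible for an increasing map to pass through two disjoint tuples of the obstructing tree, and then the promise cannot be made. We avoid this by colouring the possible values in advance and using only those of one colour. The mirrors guarantee that every argument has enough values of that colour.

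Section 1 fixes notation, and Section 2 constructs a tree for the target line. Section 3 proves a preservation theorem for not adding reals. Section 4 constructs the colourings and contains the main new idea. Section 5 describes the embedding poset and proves Theorem B. Section 6 shows that the poset can be iterated, and Section 7 proves Theorem A.

Several ingredients are due to others.

- Club embeddings of unordered trees into a fixed tree, in models of CH, were studied by Abraham and Shelah [1985].
- Krueger and Martinez Mendoza [2026] force order preserving maps with promises when both lines are Countryman.
- Assigning colours in advance is an idea of Abraham, Rubin and Shelah [1985]. Our small trees play the role of the rejected sets of Moore [2006].
- Theorem 3.1 is a form of the iteration theorem of Eisworth and Nyikos [2005]. We prove the version we need, following Shelah's argument in Golshani and Shelah [NNR], and claim no novelty for it.

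## 1 Preliminaries

Our trees are downward closed subsets of $\mathbb Q^{<\omega_1}$ with countable levels, and finite products of these. Products, including powers $S^n$, are taken level by level. We write $T_\alpha$ for level $\alpha$, and $T{\restriction}\alpha$ for the union of the lower levels. A *subtree* is a downward closed subset. A tree is *Aronszajn* if it is uncountable and has no uncountable chain. It is *pruned* if every node has extensions on all higher levels. Incomparable members of $\mathbb Q^{<\omega_1}$ are compared lexicographically by $<$.

The first lemma is standard (see Devlin and Johnsbråten [1974, Ch. VI]).

**Lemma 1.1.** *An uncountable subtree $Z$ of a finite product of Aronszajn trees has two members on the same level which differ in every coordinate.*

**Proof.** Suppose not, and pick $z_\gamma\in Z_\gamma$ for each $\gamma$. Fix a uniform ultrafilter on $\omega_1$. For each $\gamma$ there is a coordinate $l_\gamma$ such that $z_\gamma(l_\gamma)\subseteq z_\eta(l_\gamma)$ for almost all $\eta$. Some $l$ equals $l_\gamma$ for uncountably many $\gamma$, and the corresponding nodes $z_\gamma(l)$ form a chain. ∎

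Let $D$ be a countable subset of an Aronszajn line. Two points outside $D$ are in the same *$D$-class* if no point of $D$ lies between them. The classes are convex. There are only countably many, since a set of representatives embeds into the reals.

**Lemma 1.2.** *Every Aronszajn line $X$ is isomorphic to an antichain of a pruned Aronszajn tree $T\subseteq\mathbb Q^{<\omega_1}$.*

**Proof.** Let $X$ have universe $\omega_1$. For $\zeta\le\xi$, let $t_\xi(\zeta)$ be $-1$, $0$ or $1$ according as $\xi<_X\zeta$, $\xi=\zeta$ or $\xi>_X\zeta$. Then $\xi\mapsto t_\xi$ is an isomorphism onto an antichain. Its downward closure $T^0$ has countable levels, by the remark on classes.

Suppose $b$ is a branch of length $\omega_1$ through $T^0$. It takes only the values $\pm1$. Choose increasing ordinals $\xi_\nu$, $\nu<\omega_1$, with $t_{\xi_\nu}(\xi_\mu)=b(\xi_\mu)$ for $\mu<\nu$. Uncountably many of them have the same value under $b$, and these form a monotone sequence in $X$. This is impossible, so $T^0$ is Aronszajn.

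The nodes of $T^0$ with uncountably many extensions form a pruned tree $T^1$. Let $T=\{t^\frown u:t\in T^0,\ u\in T^1\}$. This tree is pruned and has countable levels. By pressing down, a branch of length $\omega_1$ through $T$ would either lie in $T^0$ or have a tail which is a branch of $T^1$. So $T$ is Aronszajn. ∎

In forcing, $q\le p$ means that $q$ is stronger. A *model* is a countable $N\prec H(\theta)$, with $\theta$ large, which contains the forcing under discussion and the objects used to define it. We put $\delta_N=N\cap\omega_1$.

A filter is *$N$-generic* if it meets $D\cap N$ for every dense $D\in N$. A condition is $N$-generic if it forces $\dot G$ to be so. A condition *fixes* the $N$-generic filter $H\subseteq N$ if it forces $\dot G\cap N=H$. It is *total for $N$* if it fixes some such $H$. We call a poset *distributive* if it adds no $\omega$-sequences of ground model sets.

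## 2 Construction of the target tree

**Lemma 2.1.** *If $C$ is an Aronszajn line, then $\eta_C$ is a mirrored Aronszajn line.*

**Proof.** Put $D=C^*+\{0\}+C$. Given an uncountable subset of $\eta_C$, take the least $k$ such that its members have uncountably many restrictions to $k+1$. Uncountably many members then agree below $k$ and are pairwise different at $k$. They form a copy of a subset of $D$. Hence $\eta_C$ is Aronszajn.

If $a<b$, take $n$ beyond both supports and $d>0$ in $D$. The sequences extending $(a{\restriction}n)^\frown d$ lie in $(a,b)$. They include a copy of $D$, and $D\cong D^*$. ∎

**Lemma 2.2.** *Let $L$ be mirrored. There are a pruned Aronszajn tree $R\subseteq\mathbb Q^{<\omega_1}$ and nonempty sets $I_y\subseteq L$, for $y\in R$, with the following properties.*

- **(R1)** *$y^\frown r\in R$ for all $y\in R$ and $r\in\mathbb Q$.*
- **(R2)** *If $y\subseteq y'$ then $I_{y'}\subseteq I_y$. If $y<y'$ then $I_y$ lies to the left of $I_{y'}$.*
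- **(R3)** *For each $y\in R$ there is an uncountable subtree $W_y\subseteq R^2$, consisting of pairs of nodes comparable with $y$, in which no $(u,v),(u',v')$ on the same level satisfy both $u<u'$ and $v<v'$.*

*Moreover, $R$ is Aronszajn in every extension in which $L$ is Aronszajn.*

**Proof.** Take a continuous $\in$-chain $\langle N_\alpha:1\le\alpha<\omega_1\rangle$ of models containing $L$. Put $D_0=\emptyset$ and $D_\alpha=L\cap N_\alpha$. The nodes of level $\alpha$ will be the uncountable $D_\alpha$-classes.

Let $I$ be such a class and let $N=N_{\alpha+1}$, so that $I\in N$. Every subset of $L$ has countable cofinality and coinitiality. Hence, if $Y\in N$ is a subset of $L$ and $z\in Y\setminus N$, then $Y\cap N$ has points on both sides of $z$.

Apply this to $I$ and to half-lines. It follows that there are two points of $I\cap N$ between any two $D_{\alpha+1}$-classes in $I$, and two on either side of each such class. The interval between two points of $N$ is uncountable, so it contains an uncountable $D_{\alpha+1}$-class. Thus the uncountable $D_{\alpha+1}$-classes in $I$ are ordered like $\mathbb Q$.

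At a limit level, each class is the intersection of the earlier classes containing it. So the classes can be indexed as $I_y$, $y\in R$, in such a way that (R1) and (R2) hold. For each $\alpha$, all but countably many points of $L$ lie in uncountable $D_\alpha$-classes. Hence $R$ is pruned.

Given a branch $b$ of length $\omega_1$, we could choose $z_\alpha\in I_{b\restriction\alpha}$ to the left of $I_{b\restriction(\alpha+1)}$, and get a copy of $\omega_1$ in $L$. This argument also applies in extensions.

For (R3), take a strictly decreasing map $g$ from an uncountable subset of $I_y$ into $I_y$. Let $W_y$ consist of the pairs $(u,v)\in R^2$ such that $z\in I_u$ and $g(z)\in I_v$ for some $z\in\operatorname{dom}g$. It meets every level, and it is as required by (R2). ∎

**Lemma 2.3.** *Let $X,T$ be as in Lemma 1.2, and $L,R$ as in Lemma 2.2. Suppose $A\subseteq\omega_1$ is unbounded, and $f_\alpha:T_\alpha\to R_\alpha$, for $\alpha\in A$, are strictly increasing maps with $f_\beta(x){\restriction}\alpha=f_\alpha(x{\restriction}\alpha)$ whenever $\alpha<\beta$. Then $X$ embeds into $L$.*

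**Proof.** Extend each member of the antichain representing $X$ to a node $x$ on a level $\alpha\in A$, and send it to a point of $I_{f_\alpha(x)}$. This map preserves the order by (R2). ∎

## 3 Preservation of distributivity by weakly $\alpha$-proper forcing

A *tower* is a countable set $\mathcal N$ of models, well-ordered by $\in$, such that $\mathcal N\cap M\in M'$ whenever $M\in M'$ are in $\mathcal N$. An *$\alpha$-tower* is a tower of order type $\omega^\alpha$. Its union is a model. Intervals of a tower are towers. If $\alpha>0$, then the bounded intervals of an $\alpha$-tower belong to its union. For each countable $\alpha>0$, fix $\alpha_0\le\alpha_1\le\dots<\alpha$ with $\sum_n\omega^{\alpha_n}=\omega^\alpha$.

A poset $Q$ is *weakly $\alpha$-proper* if, for every $\alpha$-tower $\mathcal N$ and $p\in Q\cap\bigcup\mathcal N$, there is $q\le p$ such that $\{M\in\mathcal N:q\text{ is }M\text{-generic}\}$ has order type $\omega^\alpha$. For $\alpha=0$ this is properness.

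**Theorem 3.1.** *Let $\langle P_j,\dot Q_j:j<\varepsilon\rangle$ be a countable support iteration such that the following hold for each $j<\varepsilon$.*

- **(I)** *$P_j$ forces that $\dot Q_j$ is weakly $\alpha$-proper for all $\alpha<\omega_1$.*
- **(II)** *Suppose $P_j$ is distributive, $N\in M$ are models containing $j$, $H\subseteq N\cap P_j$ is an $N$-generic filter, and $\dot q\in N$ names a member of $\dot Q_j$. Then there is a sequence $\langle\dot q_n:n<\omega\rangle$ of names from $N$ such that every $M$-generic condition fixing $H$ forces: the sequence decreases from $\dot q$, generates an $N[\dot G_j]$-generic filter, and has a lower bound.*

*Then $P_\varepsilon$ is proper and distributive.*

We give the iterands their separative preorders, which changes neither the extensions nor the generic conditions. Write $P_j/G_i=\{s\in P_j:s{\restriction}i\in G_i\}$. We use the following standard facts (Shelah [1998, Ch. III]). The first implies properness.

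- **(F1)** Suppose $i\le j$ are in $M$, and $r\in P_i$ is $M$-generic and forces $\dot s\in M\cap P_j/\dot G_i$. Then some $M$-generic $r'\in P_j$ with $r'{\restriction}i=r$ forces $\dot s\in\dot G_j$.
- **(F2)** Every dense subset of $P_j$ has dense intersection with $P_j/G_i$.
- **(F3)** If $G_i$ is $M$-generic, then $M[G_i]\prec H(\theta)[G_i]$ and $M[G_i]\cap V=M$.
- **(F4)** If the support of $p\in P_j$ is contained in $\sup_n i_n$, and $p{\restriction}i_n\in G_j$ for all $n$, then $p\in G_j$.

For a tower $\mathcal N\in V$, let $\mathcal N^{G_i}$ be the set of $M\in\mathcal N$ such that $i\in M$ and $G_i$ is $M$-generic.

**Lemma 3.2.** *If $P_i$ is distributive, then $\mathcal N^{G_i}$ is a tower in $V$.*

**Proof.** It is in $V$ by distributivity. Let $M\in M'$ belong to it. Then $\mathcal N^{G_i}\cap M$ is definable from $\mathcal N\cap M$ and $G_i$, so it lies in $M'[G_i]\cap V=M'$. ∎

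Call $r$ *$M$-compact* if, for every dense $D\in M$, some finite subset of $D\cap M$ is predense below $r$. Total conditions are compact, and compact conditions are generic.

**Lemma 3.3.** *Suppose $P_j$ is distributive and $M\in M'$ are models containing $i<j$. Let $r\in P_i$ be $M$-compact and $M'$-generic, and let $\dot s\in M$ name a member of $P_j/\dot G_i$. Then some $M$-compact, $M'$-generic $r'\in P_j$ with $r'{\restriction}i=r$ forces $\dot s\in\dot G_j$.*

**Proof.** In $M'$, list $M\cap P_j$ as $\langle a_k\rangle$, and list the dense subsets of $P_j$ lying in $M$ as $\langle D_m\rangle$. Also in $M'$, choose a sequence of names $\dot s_m\in M$, forced to decrease below $\dot s$ in $P_j/\dot G_i$, with $\dot s_m\in D_m$. Let $h^*$ eventually dominate every function in $M'\cap\omega^\omega$.

Work in $V[G_i]$, where $r\in G_i$. By (F1), (F2) and distributivity, each $s_n$ has an extension $t_n\in P_j/G_i$ which fixes an $M$-generic filter $g_n$. Take the sequence $\langle t_n\rangle$ in $M'[G_i]$. Let $h(m)$ be least such that, for all $n\le m$, the set $g_n\cap D_m$ contains some $a_k$ with $k\le h(m)$. Then $h\in M'[G_i]\cap V=M'$. Choose $n$ such that $h(m)\le h^*(m)$ for all $m\ge n$, and put $t=t_n\in M'$.

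Apply (F1) to $M'$ and a name for $t$, obtaining $r'$. For each $m$, the condition $r'$ forces that $\dot G_j$ contains either $\dot s_m$ or some $a_k\in D_m$ with $k\le h^*(m)$. Since $r$ is compact, $\dot s_m$ has finitely many possible values below $r$, all in $D_m\cap M$. So $r'$ is $M$-compact. ∎

**Proof of Theorem 3.1.** We prove three statements by induction on $j\le\varepsilon$.

**(A$_j$)** Let $N$ be a model containing $i\le j$, let $H\subseteq N\cap P_i$ be an $N$-generic filter, and let $p\in N\cap P_j$ with $p{\restriction}i\in H$. Put $o=\operatorname{otp}(N\cap j)$. Let $\mathcal N$ be a tower of type $\omega^o+4$ whose members have $N$ as an element. Let $F\subseteq P_i$ be a finite nonempty set of conditions which fix $H$ and are total for every member of $\mathcal N$. Then there is an $N$-generic filter $H'\subseteq N\cap P_j$ containing $p$ such that, for each $q\in F$, some $q'\in P_j$ with $q'{\restriction}i=q$ fixes $H'$.

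**(B$_j$)** $P_j$ is distributive.

**(C$_j$)** Let $\mathcal N$ be an $\alpha$-tower whose members contain $i\le j$. Suppose $\mathcal N^{G_i}=\mathcal N$, and $p\in\bigcup\mathcal N$ belongs to $P_j/G_i$. Then some $s\le p$ in $P_j/G_i$ is generic for all members of some $\alpha$-tower $\mathcal N'\subseteq\mathcal N$ of $V$.

Assume all three below $j$. Since (B$_j$) follows from (A$_j$) with $i=0$, two proofs remain.

*Proof of* (A$_j$). We may assume $i<j$. Let $\mathcal Y_0$ consist of the first $\omega^o$ members of $\mathcal N$, and let $M_0=\bigcup\mathcal Y_0$. Let $M_1\in M_2\in M_3$ be the last three members of $\mathcal N$. Then $\mathcal Y_0\in M_1$.

A *position* at $k\in N\cap[i,j)$ consists of:

- an $N$-generic filter $K\subseteq N\cap P_k$;
- an $o$-tower $\mathcal Y\subseteq\mathcal Y_0$ which belongs to $M_1$;
- conditions $r_q\in P_k$, for $q\in F$, which fix $K$, are $M_2$-compact, and are generic for $M_1$, $M_3$ and all members of $\mathcal Y$.

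The given data form a position at $i$.

**Claim.** *Given a position at $k$, an ordinal $l>k$ in $N\cap j$, and $a\in N\cap P_l$ with $a{\restriction}k\in K$, there is a position $(K',\mathcal Y',\langle r'_q\rangle)$ at $l$ with $a\in K'$ and $r'_q{\restriction}k=r_q$.*

The conditions deciding $\dot G_k\cap M_1$ form a dense set in $M_2$. By compactness, $G_k\cap M_1$ takes only finitely many values $g_u$, $u<t$, as $G_k$ ranges over the generic filters containing some $r_q$. Let $G^u$ be such a filter with value $g_u$.

Let $\mathcal Z\in M_0$ be the initial segment of $\mathcal Y$ of type $\omega^{\operatorname{otp}(N\cap l)}+4$. Choose $a_u\in G^u\cap M_0$ deciding the intersection of $\dot G_k$ with the last member of $\mathcal Z$. Then $a_u$ fixes $K$ and is total for all members of $\mathcal Z$. By (A$_l$), there are $K'\ni a$ and conditions $b_u\in P_l$ fixing $K'$, with $b_u{\restriction}k=a_u$. By elementarity we take these in $M_0$.

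Put $\mathcal Y^0=\mathcal Y$. For $u<t$ in turn, apply (C$_l$) to $G^u$, $\mathcal Y^u$ and $b_u$. This gives $s_u\le b_u$ in $P_l/G^u$ which is generic for all members of an $o$-tower $\mathcal Y^{u+1}\subseteq\mathcal Y^u$. By (F3) we take both in $M_1$, so that $s_u{\restriction}k\in g_u$. Put $\mathcal Y'=\mathcal Y^t$.

If $G_k$ contains some $r_q$, then some $s_u$ lies in $P_l/G_k$. By (F1), it has an $M_1$-generic extension there. Let $\dot s\in M_2$ name such an extension if one exists, and the trivial condition otherwise. Lemma 3.3, applied to $M_2\in M_3$, gives the conditions $r'_q$. This proves the Claim.

Suppose $j$ is a limit. Take $i=i_0<i_1<\cdots$ cofinal in $N\cap j$, and list the dense subsets of $P_j$ in $N$ as $\langle D_m\rangle$. Put $p_0=p$. Given a position at $i_m$ whose filter $K_m$ contains $p_m{\restriction}i_m$, choose $p_{m+1}\le p_m$ in $D_m\cap N$ with $p_{m+1}{\restriction}i_m\in K_m$. Then apply the Claim to $p_{m+1}{\restriction}i_{m+1}$. Let $q'$ be the union of the conditions obtained for $q$. By (F4), every $q'$ fixes the filter generated by the $p_m$.

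Suppose $j=k+1$. By the Claim, or directly if $k=i$, there is a position at $k$ with $p{\restriction}k\in K$ and $r_q{\restriction}i=q$. Apply (II) to $N\in M_1$, $K$ and $p(k)$. Let $q'$ be $r_q$ followed by a name for a lower bound of the $\dot q_n$. Then $q'$ is $N$-generic. It forces that $a\in N\cap P_j$ lies in $\dot G_j$ exactly when $a{\restriction}k\in K$ and, for some $n$, a member of $K$ forces $\dot q_n\le a(k)$. This description does not depend on $q$.

*Proof of* (C$_j$). Assume $i<j$. Let $q\le p{\restriction}i$ be generic for all members of $\mathcal N$. By density, (B$_j$) and Lemma 3.2, it suffices to find $r\le p$, with $r{\restriction}i\le q$, which forces that $\mathcal N^{\dot G_j}$ has type $\omega^\alpha$.

If $j=k+1$, use (C$_k$) to get a condition in $P_k$ below $q$ and $p{\restriction}k$ which is generic for all members of an $\alpha$-tower $\mathcal N'\subseteq\mathcal N$. It forces that $\{M[\dot G_k]:M\in\mathcal N'\}$ is an $\alpha$-tower. Now (I) supplies the last coordinate.

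If $j$ is a limit, we use induction on $\alpha$, for all $i$ at once. The case $\alpha=0$ is (F1). Let $\alpha>0$, put $N=\bigcup\mathcal N$, and take $i=i_0<i_1<\cdots$ cofinal in $N\cap j$. Fix a cofinal $\omega$-sequence in $\mathcal N$, and a model $N^+$ containing all these objects.

We construct $N^+$-generic conditions $r_n\in P_{i_n}$ with $r_{n+1}{\restriction}i_n=r_n$, and names $\dot p_n$. The condition $r_n$ is to force that $\mathcal N^{\dot G_{i_n}}$ has type $\omega^\alpha$ and that $\dot p_n\in N\cap P_j/\dot G_{i_n}$. Start with $r_0\le q$ and $p_0=p$.

Work in $V[G_{i_n}]$, where $r_n\in G_{i_n}$. The filter $G_{i_n}$ is $N$-generic. Choose an interval $\mathcal Y\in N$ of $\mathcal N^{G_{i_n}}$, of type $\omega^{\alpha_n}$, which lies above the $n$th term of the cofinal sequence and whose members contain $p_n$. By the induction on $\alpha$ and (F3), some $p_{n+1}\le p_n$ in $N\cap P_j/G_{i_n}$ is generic for a subset of $\mathcal Y$ of type $\omega^{\alpha_n}$.

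Next apply (C$_{i_{n+1}}$) to a final segment of $\mathcal N^{G_{i_n}}$. With (F3), this gives $s\le p_{n+1}{\restriction}i_{n+1}$ in $N^+\cap P_{i_{n+1}}/G_{i_n}$ which is generic for a subset of $\mathcal N$ of type $\omega^\alpha$. Apply (F1) to a name for $s$ to get $r_{n+1}$.

By (F4), $r=\bigcup_n r_n$ forces every $\dot p_n$ into $\dot G_j$. So it forces that every final segment of $\mathcal N^{\dot G_j}$ has bounded subsets of type $\omega^{\alpha_n}$ for all large $n$. Hence that set has type $\omega^\alpha$. ∎

## 4 Colourings which select the promises

Throughout Sections 4–6, $T\subseteq\mathbb Q^{<\omega_1}$ is a pruned Aronszajn tree, $R$ is a pruned Aronszajn tree satisfying (R1) and (R3), and $S=T\times R$.

Let $(x,y)$ and $(x',y')$ lie on the same level of $S$, with $x<x'$. This pair of nodes has *sign* $1$ if $y<y'$, and sign $0$ if $y>y'$. A pair of nodes which agree in a coordinate has no sign. Signs are inherited by extensions. Two tuples $\bar s,\bar t\in S^n$ on the same level have sign $\sigma\in2^n$ if $\bar s(l),\bar t(l)$ have sign $\sigma(l)$ for each $l<n$. We write $\bar1$ for the constant sequence.

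A *pattern* is a pair $(Z,\sigma)$, where $Z$ is a subtree of $S^n$ for some $n\ge1$, and $\sigma\in2^n$. It is *absent* if no two members of $Z$ have sign $\sigma$. A colouring $c:S_\gamma\to2$ *avoids* $(Z,\sigma)$ if $c\circ\bar s\ne\sigma$ for all $\bar s\in Z_\gamma$. A family of patterns is *consistent* if, for each finite subfamily, some colouring of some level avoids all its members.

**Lemma 4.1.** *The family of absent patterns is consistent.*

**Proof.** Suppose that no colouring of any level avoids the finite family $\mathcal F$ of absent patterns. By compactness of $2^{S_\gamma}$, finitely many nodes witness this on level $\gamma$. List them without repetition as $\bar s_\gamma\in S^m$. Thus for each $\tau\in2^m$ there are $(Z_\tau,\sigma_\tau)\in\mathcal F$ and a map $\pi_\tau$ of indices such that
$$\bar s_\gamma\circ\pi_\tau\in Z_\tau\qquad\text{and}\qquad\tau\circ\pi_\tau=\sigma_\tau .$$
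The same $m$ and the same assignment occur for uncountably many $\gamma$. For these data,
$$Z=\{\bar s\in S^m:\bar s\circ\pi_\tau\in Z_\tau\text{ for all }\tau\in 2^m\}$$
is an uncountable subtree. By Lemma 1.1, applied to all $2m$ coordinates, two members $\bar s,\bar t$ of $Z$ have some sign $\tau$. Then $\bar s\circ\pi_\tau$ and $\bar t\circ\pi_\tau$ lie in $Z_\tau$ and have sign $\sigma_\tau$. This contradicts absence. ∎

By Zorn's lemma, fix a maximal consistent family $\mathcal J$ containing all absent patterns. A subtree $Z$ is *small* if $(Z,\bar1)\in\mathcal J$, and *large* otherwise.

Let $N$ be a model and $\delta=\delta_N$. Let $U$ be a countable set with
$$T_\delta\subseteq U\subseteq\{x\in\mathbb Q^\delta:x{\restriction}\gamma\in T\text{ for all }\gamma<\delta\}.$$
A tuple $\bar s$ from $U\times R_\delta$ *runs through* $Z$ if $\bar s{\restriction}\gamma\in Z$ for all $\gamma<\delta$. A colouring $c:U\times R_\delta\to2$ is *$N$-good* if $c\circ\bar s\ne\sigma$ whenever $(Z,\sigma)\in\mathcal J\cap N$ and $\bar s$ runs through $Z$. Given $c$, a point of colour $1$ is *positive*, and so is a tuple or set of such points.

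**Lemma 4.2.** *There is an $N$-good colouring of $U\times R_\delta$. Every such colouring has the following properties, for all subtrees $Z\in N$.*

- **(a)** *If a positive tuple runs through $Z$, then $Z$ is large.*
- **(b)** *If $Z$ is large, then $Z_\delta$ contains a positive tuple.*
- **(c)** *For every $x\in U$ and $y_0\in R{\restriction}\delta$, there is $y\in R_\delta$ extending $y_0$ such that $(x,y)$ is positive.*
- **(d)** *If a positive tuple $\bar s$ runs through $Z$ and $\gamma<\delta$, then there are $\beta\in(\gamma,\delta)$ and $\bar t\in Z_\beta$ extending $\bar s{\restriction}\gamma$ such that $\bar t$ and $\bar s{\restriction}\beta$ have sign $\bar1$.*

**Proof.** By elementarity, any finite subset of $\mathcal J\cap N$ is avoided by a colouring $c_0$ of some level $\gamma<\delta$. Then $s\mapsto c_0(s{\restriction}\gamma)$ is good as far as these patterns are concerned. Compactness gives an $N$-good colouring $c$. Clause (a) is immediate.

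(b) By maximality there is a finite $\mathcal F\subseteq\mathcal J$ such that no colouring of any level avoids $\mathcal F\cup\{(Z,\bar1)\}$. Take $\mathcal F\in N$. The colouring $c{\restriction}S_\delta$ avoids $\mathcal F$, so it does not avoid $(Z,\bar1)$.

(c) Take $W_{y_0}\in N$ as in (R3), and let
$$Z'=\{\langle(x',u),(x',v)\rangle\in S^2:(u,v)\in W_{y_0}\}.$$
By (R3), the pattern $(Z',\langle0,0\rangle)$ is absent. Pick $(u,v)$ on level $\delta$ of $W_{y_0}$. Then $\langle(x,u),(x,v)\rangle$ runs through $Z'$, so one of its entries is positive.

(d) Let $Y$ consist of the members of $Z$ comparable with $\bar s{\restriction}\gamma$. Let $Y'$ consist of those $\bar u\in Y$ such that neither $\bar u$ nor any restriction of it has sign $\bar1$ with a member of $Y$. Then $Y'\in N$ is a subtree and $(Y',\bar1)$ is absent. By (a), $\bar s$ does not run through $Y'$. This gives $\beta$ and $\bar t$. ∎

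By (a) and (b), a subtree containing a large one is large. Write $Z(\bar s)$ for the set of members of $Z$ comparable with $\bar s$. A *promise* is a nonempty subtree $B$ of some $S^n$ such that $B(\bar s)$ is large for all $\bar s\in B$. By (b), promises are pruned.

**Lemma 4.3.** *Every large subtree $Z$ contains a promise.*

**Proof.** The set $B=\{\bar s\in Z:Z(\bar s)\text{ is large}\}$ is a subtree and contains the root. Given $\bar s\in B$, take a model $N$ containing $Z$ and $\bar s$, and an $N$-good colouring. By (b), there is a positive $\bar t\in Z_\delta$ extending $\bar s$. For each $\gamma<\delta$, the tuple $\bar t$ runs through $Z(\bar t{\restriction}\gamma)$, so $\bar t{\restriction}\gamma\in B$ by (a). Thus $\bar t$ runs through $B(\bar s)$, which is therefore large. ∎

## 5 How to embed an Aronszajn line without adding reals

We identify a map from $T_\alpha$ to $R_\alpha$ with its graph, a subset of $S_\alpha$. A set $f$ *keeps* a set $b$ of tuples if $b$ has infinitely many members which have no repetitions, have pairwise disjoint ranges, and have all their entries in $f$.

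**Definition 5.1.** A condition in $\mathcal E=\mathcal E(T,R,\mathcal J)$ is a triple $p=(\alpha_p,f_p,\Gamma_p)$ such that:

1. $\alpha_p<\omega_1$, and $f_p:T_{\alpha_p}\to R_{\alpha_p}$ is strictly increasing;
2. $\Gamma_p$ is a countable set of promises;
3. $f_p$ keeps $B_{\alpha_p}$ for each $B\in\Gamma_p$.

We put $q\le p$ if $\alpha_q\ge\alpha_p$, $\Gamma_q\supseteq\Gamma_p$, and $f_q$ *lies over* $f_p$, meaning that $s{\restriction}\alpha_p\in f_p$ for all $s\in f_q$. We call $\alpha_p$ the *height* of $p$.

The weakest condition has height $0$ and no promises. Let $e$ be a finite set of pairs of sequences of a common length $\ge\alpha_p$. We say that $e$ *fits* $p$ if restriction to $\alpha_p$ maps $e$ one-to-one into $f_p$. Such an $e$ is a strictly increasing partial function.

**Remark.** Let $\beta>\alpha_p$, and let $e\subseteq S_\beta$ be a strictly increasing partial function lying over $f_p$. Call the set of extensions in $T_\beta$ of a node of $T_{\alpha_p}$ a *block*. Suppose that, within each block, every point outside $\operatorname{dom}e$ has a nearest point of $\operatorname{dom}e$ on each side on which there are such points. Then $e$ extends to a strictly increasing map $T_\beta\to R_\beta$ lying over $f_p$.

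Indeed, $R$ is pruned and satisfies (R1). So the extensions in $R_\beta$ of a node of $R_{\alpha_p}$ form a dense order without endpoints, and any countable order can be placed in any of its intervals.

**Lemma 5.2 (Extension).** *Every $p$ has extensions of every height $\beta>\alpha_p$.*

**Proof.** In $\omega$ steps, choose pairwise disjoint tuples without repetitions from $f_p$, infinitely many in each $B\in\Gamma_p$. Extend each tuple to level $\beta$ inside the promise for which it was chosen. This prescribes at most one value in each block, so the Remark applies. ∎

**Lemma 5.3 (Making a promise).** *Let $B$ be a promise, and suppose $\bar s_0\in B_{\alpha_p}$ has no repetitions and has its entries in $f_p$. Then some $q\le p$ has $B\in\Gamma_q$.*

**Proof.** Take a model $N$ containing $p$ and $B$, and an $N$-good colouring of $S_\delta$. By Lemma 4.2(b), there is a positive $\bar s\in B_\delta$ extending $\bar s_0$. Using Lemma 4.2(d) and the fact that $B$ is pruned, choose $\alpha_p=\gamma_0<\gamma_1<\cdots$ cofinal in $\delta$ and tuples $\bar t_k\in B_\delta$ such that:

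- $\bar t_k{\restriction}\gamma_k=\bar s{\restriction}\gamma_k$;
- $\bar t_k{\restriction}\gamma_{k+1}$ and $\bar s{\restriction}\gamma_{k+1}$ have sign $\bar1$.

Any two of the tuples $\bar s,\bar t_0,\bar t_1,\dots$ have sign $\bar1$. Entries with different indices lie over different members of $f_p$. So all these entries together form a strictly increasing function over $f_p$ which keeps $B_\delta$. Add tuples for the promises of $\Gamma_p$ as in Lemma 5.2, choosing them over members of $f_p$ not in $\bar s_0$.

It remains to check the hypothesis of the Remark in the block belonging to $\bar s_0(l)$. Let $x^*$ and $x_k$ be the first coordinates of $\bar s(l)$ and $\bar t_k(l)$. The $x_k$ to the left of $x^*$ increase with $k$, and those to the right decrease.

Let $x$ be another point of the block, say with $x<x^*$. It separates from $x^*$ below some $\gamma_k$, so only finitely many $x_k$ lie to its left. The nearest prescribed point on its right is the first $x_k$ between $x$ and $x^*$, or $x^*$ if there is none. The case $x>x^*$ is symmetric. So the Remark gives $q$, of height $\delta$. ∎

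For the rest of the section, fix a model $N$, with $\delta=\delta_N$, a set $U$ as in Section 4, and an $N$-good colouring of $U\times R_\delta$. Call $\mathcal D\subseteq\mathcal E\cap N$ *accessible* if, whenever a finite positive set $e$ fits $p\in\mathcal E\cap N$, it also fits some $q\le p$ in $\mathcal D$.

**Lemma 5.4.** *If $D\in N$ is dense, then $D\cap N$ is accessible.*

**Proof.** Suppose $p$ and $e$ are a counterexample. Then $e\neq\emptyset$. List $e$ without repetitions as $\bar s$, and put $\bar s_0=\bar s{\restriction}\alpha_p$.

Call a tuple $\b u$ on level $\gamma$ of $S^{|e|}$ *bad* if it is comparable with $\bar s_0$, and there is no $q\le p$ in $D$ such that $\alpha_q\le\gamma$ and all entries of $\bar u{\restriction}\alpha_q$ lie in $f_q$. The bad tuples form a subtree $Z\in N$. Our assumption and elementarity show that $\bar s$ runs through $Z$. Since $\bar s$ is positive, $Z$ is large.

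Let $B\subseteq Z$ be a promise. Necessarily $B_{\alpha_p}=\{\bar s_0\}$. By Lemma 5.3 and density, some $q\le p$ in $D$ has $B\in\Gamma_q$. Then $f_q$ contains all entries of some member of $B_{\alpha_q}$. That tuple is therefore not bad, a contradiction. ∎

In the iteration, the level $B_\delta$ of a promise will not be known in advance, so we prepare for countably many possibilities. A set $b$ of tuples from $U\times R_\delta$ is a *candidate* for the promise $B\in N$ if every member of $B{\restriction}\delta$ has a positive extension in $b$. By Lemma 4.2(b), $B_\delta$ is a candidate for $B$.

**Lemma 5.5.** *Suppose a finite positive set $e_0$ fits $p_0\in\mathcal E\cap N$. Let a countable set $\mathfrak B$ and countably many accessible sets be given. Then there are conditions $p_0\ge p_1\ge\cdots$ in $N$ and finite positive sets $e_0\subseteq e_1\subseteq\cdots$, with $e_m$ fitting $p_m$, such that for $f=\bigcup_m e_m$ and $\Gamma=\bigcup_m\Gamma_{p_m}$:*

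1. *the sequence $\langle p_m\rangle$ meets all the given accessible sets and all dense sets in $N$;*
2. *$\operatorname{dom}f=U$;*
3. *$f$ keeps every $b\in\mathfrak B$ which is a candidate for some $B\in\Gamma$.*

*For any such sequences, if $B_\delta\in\mathfrak B$ for all $B\in\Gamma$, then $(\delta,f{\restriction}T_\delta,\Gamma)$ is a condition below every $p_m$.*

**Proof.** There are three kinds of step, which we interleave by bookkeeping.

For 1, use accessibility and Lemma 5.4, leaving $e_m$ unchanged.

For 2, let $x\in U\setminus\operatorname{dom}e_m$. By Lemmas 5.2 and 5.4, $e_m$ fits some $p_{m+1}\le p_m$ in $N$ whose height $\alpha$ is large enough to separate $x$ from all of $\operatorname{dom}e_m$. By Lemma 4.2(c), there is a positive pair $(x,y)$ with $y$ extending $f_{p_{m+1}}(x{\restriction}\alpha)$. Add it to $e_m$.

For 3, let $b$ be a candidate for $B\in\Gamma_{p_m}$, and put $\alpha=\alpha_{p_m}$. Choose a tuple of $B_\alpha$ without repetitions whose entries lie in $f_{p_m}$ and are not restrictions of members of $e_m$. Take a positive extension of it in $b$, and add its entries to $e_m$. The new set still fits $p_m$. Treat each pair $(B,b)$ infinitely often.

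Since each $e_m$ fits $p_m$, the map $f$ is strictly increasing and lies over every $f_{p_m}$. The last assertion now follows from 2 and 3. ∎

**Proof of Theorem B.** Take $T$ for $X$ and $R$ for $L$ from Lemmas 1.2 and 2.2. Apply Lemma 5.5 with $U=T_\delta$ and with $\mathfrak B$ the set of all $B_\delta$ for promises $B\in N$. It shows that every condition in $N$ has an extension total for $N$. So $\mathcal E$ is proper and distributive.

The conditions in a generic filter have unbounded heights. Their maps cohere, because any two conditions in the filter have a common extension and $T$ is pruned. Lemma 2.3 gives the embedding. ∎

## 6 Weak $\alpha$-properness and completeness of $\mathcal E$

Good colourings for different models of a tower need not agree. Compactness lets us pass to a subsequence along which they converge, and weak $\alpha$-properness permits this thinning.

**Theorem 6.1.** *$\mathcal E$ is weakly $\alpha$-proper for every $\alpha<\omega_1$.*

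**Proof.** We prove the following by induction on $\alpha$.

> For every $\alpha$-tower $\mathcal N$, with union $N$ and $\delta=\delta_N$, there is an $N$-good colouring of $S_\delta$ with this property. Whenever a finite positive set $e$ fits $p\in\mathcal E\cap N$, there is $q\le p$ of height $\delta$, with $e\subseteq f_q$, which is generic for a subset of $\mathcal N$ of type $\omega^\alpha$.

For $\alpha=0$, any good colouring works, by Lemma 5.5.

For $\alpha>0$, divide $\mathcal N$ into consecutive intervals $\mathcal N_n$ of types $\omega^{\alpha_n}$. Let $N_n$, $\delta_n$ and $c_n$ be their unions, heights and colourings. By sequential compactness of $2^{S_\delta}$, the colourings $s\mapsto c_n(s{\restriction}\delta_n)$ converge pointwise, along some infinite $A\subseteq\omega$, to a colouring $c$.

Suppose that $(Z,\sigma)\in\mathcal J\cap N$, that $\bar s$ runs through $Z$, and that $c\circ\bar s=\sigma$. For large $n\in A$ we have $Z\in N_n$ and $c_n\circ(\bar s{\restriction}\delta_n)=\sigma$. This contradicts the goodness of $c_n$. So $c$ is $N$-good.

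Let $\mathcal D_m$ be the set of $q\in\mathcal E\cap N$ which, for some $n\ge m$, are generic for a subset of $\mathcal N_n$ of type $\omega^{\alpha_n}$. We show that $\mathcal D_m$ is accessible. Given $p$ and $e$, choose $n\ge m$ in $A$ so large that $p\in N_n$ and $e{\restriction}\delta_n$ is positive for $c_n$. The inductive hypothesis gives $q\le p$ of height $\delta_n$ with $e{\restriction}\delta_n\subseteq f_q$ and the required genericity. Since $\mathcal N_n\in N$, we may take $q\in N$. Then $e$ fits $q$.

Lemma 5.5, applied to the sets $\mathcal D_m$, now gives the desired condition. ∎

The next proof is where it matters that the target tree lies in the ground model.

**Theorem 6.2.** *Let $P$ be proper and distributive, let $R\in V$, and let $\dot Q$ name $\mathcal E(\dot T,R,\dot{\mathcal J})$. Then clause (II) of Theorem 3.1 holds for $P$ and $\dot Q$.*

**Proof.** Let $N\in M$, $H$ and $\dot q$ be given, and put $\delta=\delta_N$. Call a generic filter *relevant* if it contains an $M$-generic condition fixing $H$. We may assume there is a relevant filter $G$. Let $U$ be the set of $x\in M\cap\mathbb Q^\delta$ all of whose proper restrictions lie in $T$.

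The set $T_\delta$, and the set $B_\delta$ for each promise $B\in N[G]$, belong to $M[G]\cap V=M$. In particular $T_\delta\subseteq U$. In $V[G]$, choose an $N[G]$-good colouring $c$ of $U\times R_\delta$. Apply Lemma 5.5 with $p_0=q$, $e_0=\emptyset$ and $\mathfrak B=M$. Choose names $\dot q_m\in N$ for the conditions $p_m$. By distributivity, $U$, $c$, $\langle e_m\rangle$ and $\langle\dot q_m\rangle$ belong to $V$.

Let $G'$ be any other relevant filter. Since $G\cap N=G'\cap N$ is $N$-generic, the two filters give the same truth value to every statement about names in $N$. In particular, if a name in $N$ has a ground model value under $G$, it has that value under $G'$. So the following are the same under both filters:

- $\dot T{\restriction}\delta$, and hence $U$;
- $\dot Z{\restriction}\delta$, for each name $\dot Z\in N$ for a subtree, and whether $(\dot Z,\sigma)\in\dot{\mathcal J}$;
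- the heights and maps of the $\dot q_m$, and their ordering;
- which names in $N$ denote promises of $\dot q_m$, and which denote dense sets containing $\dot q_m$.

The level $R_\delta$ is also the same, since $R\in V$.

Consequently $c$ is $N[G']$-good, and each name in $N$ for a promise has the same candidates in $M$ under both filters. The two sequences therefore satisfy the conclusions of Lemma 5.5 in $V[G']$ as well. Just as for $G$, in $V[G']$ we have $T_\delta\subseteq U$, and $B_\delta\in M$ for each promise $B\in N[G']$. So the last assertion of Lemma 5.5 gives a lower bound in $V[G']$. ∎

For the chain condition we use the $\aleph_2$-p.i.c. of Shelah [1998, Ch. VIII, 2.1]. The following property of a poset $Q$ implies it.

> Suppose $N,N'$ are countable elementary submodels of $(H(\theta),\in,<_\theta)$ containing $Q$, where $<_\theta$ is a well-order, and $h:N\to N'$ is an isomorphism fixing $N\cap N'$ pointwise. Then for each $p\in Q\cap N$ there are an $N$-generic filter $H\subseteq N\cap Q$ containing $p$ and a condition below all members of $H\cup h[H]$.

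Under CH, a countable support iteration of length at most $\omega_2$ of proper $\aleph_2$-p.i.c. posets is $\aleph_2$-c.c. (Shelah [1998, Ch. VIII, 2.4]).

**Lemma 6.3.** *$\mathcal E$ has the $\aleph_2$-p.i.c.*

**Proof.** We may assume that $(T,R,\mathcal J)$ is the $<_\theta$-least triple defining $\mathcal E$, so that $h$ fixes it. The map $h$ also fixes hereditarily countable sets. Hence $N$ and $N'$ have the same $\delta$, and $h(Z){\restriction}\delta=Z{\restriction}\delta$ for every subtree $Z\in N$. An $N$-good colouring of $S_\delta$ is therefore $N'$-good, and $h(B)_\delta$ is a candidate for $B$ whenever $B\in N$ is a promise.

Apply Lemma 5.5 to $N$, with $U=T_\delta$ and with $\mathfrak B$ containing every $B_\delta$ and every $h(B)_\delta$. Then $(\delta,f,\Gamma\cup h[\Gamma])$ is a condition below every $p_m$ and every $h(p_m)$. ∎

## 7 A model with a universal line

**Proof of Theorem A.** For each mirrored line $L\in V$ with universe $\omega_1$, fix $R_L\in V$ as in Lemma 2.2. We define a countable support iteration of length $\omega_2$.

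At stage $j$, bookkeeping provides such a line $L$ and a $P_j$-name for a linear order $X$ on $\omega_1$. Suppose both are Aronszajn lines in $V[G_j]$. Then $R_L$ is still a pruned Aronszajn tree satisfying (R1)–(R3). In $V[G_j]$, choose $T$ for $X$ by Lemma 1.2, choose $\mathcal J$ as in Section 4, and force with $\mathcal E(T,R_L,\mathcal J)$. If either order is not Aronszajn, force trivially.

By Theorems 3.1, 6.1 and 6.2, the iteration is proper and distributive. By Lemma 6.3, it is $\aleph_2$-c.c. Each iterand has size at most $2^{\aleph_1}$ in its own model. Since $\aleph_2^{\aleph_1}=\aleph_2$, counting names shows inductively that each $P_j$ has a dense subset of size at most $\aleph_2$ and forces $2^{\aleph_1}=\aleph_2$. Every subset of $\omega_1$ in the final extension appears at an intermediate stage. We can therefore arrange that every pair $(X,L)$ is treated.

Let $X$ be an Aronszajn line of the final extension, and let $L\in V$ be a mirrored line which is still Aronszajn there. Both were Aronszajn at the stage at which the pair was treated. By the proof of Theorem B, that stage added an embedding of $X$ into $L$.

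Finally, let $C\in V$ be a Countryman line. Since $\omega_1$ is preserved, $C$ is still Countryman, and hence Aronszajn. By Lemma 2.1, $\eta_C$ is mirrored in $V$ and Aronszajn in the extension. So it is universal. If GCH holds in $V$, it holds in the extension as well. ∎

## References

U. Abraham, M. Rubin and S. Shelah [1985]. *On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types.* Ann. Pure Appl. Logic 29, 123–206.

U. Abraham and S. Shelah [1985]. *Isomorphism types of Aronszajn trees.* Israel J. Math. 50, 75–113.

U. Abraham and S. Shelah [1993]. *A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$.* Ann. Pure Appl. Logic 59, 1–32.

K. J. Devlin and H. Johnsbråten [1974]. *The Souslin Problem.* Lecture Notes in Math. 405, Springer.

T. Eisworth and P. Nyikos [2005]. *First countable, countably compact spaces and the continuum hypothesis.* Trans. Amer. Math. Soc. 357, 4269–4299.

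M. Golshani and S. Shelah [NNR]. *NNR revisited.* arXiv:math/0003115.

J. Krueger and E. Martinez Mendoza [2026]. *Countryman lines and the Continuum Hypothesis.* arXiv:2607.23757.

J. Krueger and J. T. Moore [2025]. *A virtual five element basis for the uncountable linear orders.* arXiv:2510.03581.

J. T. Moore [2006]. *A five element basis for the uncountable linear orders.* Ann. of Math. 163, 669–688.

J. T. Moore [2009]. *A universal Aronszajn line.* Math. Res. Lett. 16, 121–131.

S. Shelah [1976]. *Decomposing uncountable squares to countably many chains.* J. Combin. Theory Ser. A 21, 110–114.

S. Shelah [1998]. *Proper and Improper Forcing.* Second edition, Springer.

S. Todorčević [1984]. *Trees and linearly ordered sets.* In Handbook of Set-Theoretic Topology, North-Holland, 235–293.
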